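\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bch}{\bar{\mathcal{H}}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\qvar}{\fq\text{-}\mathrm{var}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bB}{\mathbf{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Local Estimates for Elliptic Differential Equations driven by
Fractional Brownian Motion:\\ A Fixed Point Proof}
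\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng, Ouyang and Tindel proved two local estimates for uniformly elliptic
equations driven by a fractional Brownian motion with Hurst parameter $H>1/4$:
the control distance is comparable to the Euclidean one, and the density is at
least of order $t^{-NH}$ within distance $t^H$ of the starting point in $\R^N$.
We give a short proof of both, in which Brouwer's fixed point theorem and the
Lipschitz continuity of the It\^o map replace the Malliavin calculus estimates.
The same proof yields a Gaussian lower bound at any bounded distance from the
starting point.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter
$H\in(1/4,1)$, and let $X$ solve
\begin{equation}\label{eq:sde}
X_t=x+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad t\in[0,1],\quad x\in\R^N,
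\end{equation}
in the sense of geometric rough paths \cite{Lyo98,CQ02,FV10}, which reduces to
Young's sense for $H>1/2$. Our standing assumption is that $V_1,\dots,V_d$ are
bounded together with all their derivatives, and that the $N\times d$ matrix
$V=(V_1,\dots,V_d)$ is uniformly elliptic: for some $\Lambda>0$,
\begin{equation}\label{eq:elliptic}
\xi^*V(z)V(z)^*\xi\geq\Lambda|\xi|^2,\qquad z,\xi\in\R^N.
\end{equation}

For $t>0$ the variable $X_t$ then has a smooth density $y\mapsto p(t,x,y)$
(see \cite{BH07,CHLT15}), which is bounded above by a constant times $t^{-NH}$
(see \cite{BNOT16}). Its logarithmic behavior as $t\to0$ is described in
\cite{BOZ15} in terms of the control distance
\begin{equation}\label{eq:distance}
d_H(x,y)=\inf\big\{\|h\|_{\bch}:\ h\in\bch,\ \Phi_1(x;h)=y\big\}.
\end{equation}
Here $\bch$ is the Cameron-Martin space of $B$, and $\Phi_t(x;h)$ solves
\eqref{eq:sde} with $h$ in place of $B$.

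Geng, Ouyang and Tindel \cite{GOT23} asked how $d_H(x,y)$ compares with $|x-y|$
and how $p(t,x,y)$ can be bounded from below, and they answered both questions
locally. Their proof begins with a study of $\bch$ by fractional calculus. It
then expands the solution in Malliavin-Sobolev spaces, shows that the Malliavin
matrices involved are uniformly nondegenerate, and controls the error by
integration by parts. Their hypoelliptic result \cite{GOT22} goes through the
density of the signature of $B$ and is more involved still. Our purpose is to
give a simpler proof of the two elliptic estimates, in the following form.

\begin{thm}\label{thm:distance}
For every $R>0$ there is a constant $C>0$, depending only on $H$, $V$ and $R$,
such that
\[
C^{-1}|x-y|\leq d_H(x,y)\leq C|x-y|
\]
for all $x,y\in\R^N$ with $|x-y|\leq R$.
\end{thm}

\begin{thm}\label{thm:density}
For every $R>0$ there are constants $C,\tau>0$, depending only on $H$, $V$ and
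$R$, such that
\begin{equation}\label{eq:gaussian}
p(t,x,y)\geq\frac{1}{Ct^{NH}}\exp\Big(-\frac{C|x-y|^2}{t^{2H}}\Big)
\end{equation}
for all $t\in(0,\tau)$ and all $x,y\in\R^N$ with $|x-y|\leq R$.
\end{thm}

\begin{rem}
With $R=1$, Theorem \ref{thm:distance} is the distance comparison of
\cite{GOT23} (Theorems 1.1 and 3.3 of the arXiv version). With $R=1$ and
$|x-y|\leq t^H$, Theorem \ref{thm:density} gives
$p(t,x,y)\geq C^{-1}e^{-C}t^{-NH}$, which is their density estimate
(Theorems 1.3 and 3.4 there).
\end{rem}

\begin{rem}
For $H>1/2$, a bound of the form \eqref{eq:gaussian} with no restriction on
$|x-y|$ is stated in \cite{BKT16}. Boedihardjo, Geng and Wang
\cite[Theorem B]{BGW26} have since constructed uniformly elliptic systems with
$H>1/2$ whose tails are lighter than Gaussian, so some restriction should be
expected. We use no result from either paper.
\end{rem}

Both theorems come from one family of controls $h^v$, $v\in\R^N$, where $h^v$
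steers $x$ to $x+v$. Put $\ep=t^H$. The density bound rests on two observations.

\smallskip
\noindent(i) With probability at least $1/2$, the map
$v\mapsto\Phi_1(x;\ep B+h^v)$ is Lipschitz and lies within $O(\ep)$ of
$v\mapsto x+v$. By Brouwer's theorem it takes the value $y$. Being Lipschitz, it
then stays within $\eta$ of $y$ on a set of volume at least $c\eta^N$.

\smallskip
\noindent(ii) Only a ball of parameters $v$ of radius $O(\ep)$ is needed in (i).
Averaging the Cameron-Martin formula over this ball produces the factor
$\ep^{-N}$.

\smallskip
\noindent The It\^o map is never differentiated, so no nondegeneracy of a
derivative has to be proved. The continuity of $p(t,x,\cdot)$ is used only in
the last line, to pass from small balls to the value of the density at a point.

\begin{rem}
Several ingredients are borrowed. The control along a line segment, the use of
scaling together with a Cameron-Martin shift, and the argument for the lower
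bound on $d_H$ are those of \cite{GOT23}. Finite-dimensional families of shifts
are the classical tool for proving strict positivity of a density; see
\cite{BL91,AKS93}, and \cite[Section 3]{BNOT16} for equation \eqref{eq:sde}.
There they are combined with the inverse function theorem. The use of Brouwer's
theorem to show that controllability survives a uniformly small perturbation is
standard in control theory, and this kind of stable controllability is applied
to lower bounds on laws in \cite{Shi17}. Our contribution is to note that the
fixed point and a Lipschitz bound already give the sharp estimate, uniformly in
$t$, $x$ and $y$.
\end{rem}

\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} contains a lemma on smooth shifts of $B$ and states the
facts we quote from rough path theory. The two theorems are proved in
Section \ref{sec:proofs}.

\section{Preliminary results.}\label{sec:prelim}

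Below, $C$ is a positive constant that may change from line to line and depends
only on $H$, $V$ and $R$. All supremum and variation norms of paths are taken
over $[0,1]$.

\subsection{Smooth Cameron-Martin shifts.}

We realize $B$ by the formula of Mandelbrot and Van Ness \cite{MVN68},
\begin{equation}\label{eq:mvn}
B_t=c_H\int_{\R}\Big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\Big)\,dW_s,
\end{equation}
where $W$ is a two-sided $d$-dimensional Brownian motion with $W_0=0$, $c_H>0$
is a constant, and $u_+^a$ means $u^a$ for $u>0$ and $0$ otherwise.

The space $\bch$ consists of the paths $h_t=\E[B_tZ]$ with $Z$ in the closed
linear span of $\{B^i_t:\ i\leq d,\ t\leq1\}$ in $L^2(\PP)$, and
$\|h\|_{\bch}=\|Z\|_{L^2}$. More generally, let $Z$ be any centered variable
jointly Gaussian with $B$, and set $h_t=\E[B_tZ]$. Projecting $Z$ onto that span
shows that $h\in\bch$ and $\|h\|_{\bch}\leq\|Z\|_{L^2}$. The Cameron-Martin
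formula states that, for every measurable $F\geq0$ on path space,
\begin{equation}\label{eq:cm}
\E[F(B)]=\E\Big[F(B+h)\,e^{-Z-\frac12\E[Z^2]}\Big].
\end{equation}

Let $\ce$ be the space of paths $h\in C^3([0,1];\R^d)$ with
$h_0=h'_0=h''_0=0$, normed by $\|h\|_{\ce}=\|h'''\|_\infty$. The inclusion
$\ce\subset\bch$ is well known (see \cite{DU99}). We prove it directly, since we
also need a pathwise bound on the weight in \eqref{eq:cm}.

\begin{lem}\label{lem:shift}
Every $h\in\ce$ belongs to $\bch$, and $\|h\|_{\bch}\leq C\|h\|_{\ce}$.
Moreover, for every measurable $F\geq0$,
\begin{equation}\label{eq:shift}
\E[F(B)]\geq
\E\Big[F(B+h)\exp\big(-C\|h\|_{\ce}\|W\|_\infty-C\|h\|_{\ce}^2\big)\Big].
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=\int_0^1(1-s)^{H-1/2}s^{3/2-H}\,ds$, and define
\[
\varphi_s=\frac{1}{2c_H\beta}\int_0^s(s-u)^{3/2-H}h'''_u\,du,
\qquad Z=\int_0^1\langle\varphi_s,dW_s\rangle.
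\]
Since $\int_u^t(t-s)^{H-1/2}(s-u)^{3/2-H}ds=\beta(t-u)^2$, relation
\eqref{eq:mvn}, Fubini's theorem and Taylor's formula give
\[
\E[B_tZ]=c_H\int_0^t(t-s)^{H-1/2}\varphi_s\,ds
=\frac12\int_0^t(t-u)^2h'''_u\,du=h_t.
\]
As $3/2-H>0$, the function $\varphi$ is $C^1$ and
$\|\varphi\|_\infty+\|\varphi'\|_\infty\leq C\|h\|_{\ce}$. Hence
$\|h\|_{\bch}\leq\|Z\|_{L^2}\leq C\|h\|_{\ce}$, and almost surely
\[
|Z|=\Big|\langle\varphi_1,W_1\rangle-\int_0^1\langle\varphi'_s,W_s\rangle\,ds\Big|
\leq C\|h\|_{\ce}\|W\|_\infty.
\]
Inserting these bounds into \eqref{eq:cm} proves \eqref{eq:shift}.
\end{proof}

\subsection{Continuity of the It\^o map.}

Fix exponents $\fp\in(1/H,4)$ and $\fq\in(1,2)$ with $1/\fp+1/\fq>1$ as follows.
If $H>1/2$, take $\fp=\fq\in(1/H,2)$. If $H\leq1/2$, require
$\fq>(H+1/2)^{-1}$; this is possible because $H>1/4$.

A geometric $\fp$-rough path $\bw$ has levels $\bw^k$, $1\leq k\leq\lfloor\fp\rfloor$.
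We use the inhomogeneous distance
\[
\rho(\bw,\tilde\bw)=\max_{k}\ \sup_{(t_j)}
\Big(\sum_j\big|\bw^k_{t_j,t_{j+1}}-\tilde\bw^k_{t_j,t_{j+1}}\big|^{\fp/k}\Big)^{k/\fp},
\qquad\|\bw\|=\rho(\bw,\mathbf{0}),
\]
where $(t_j)$ runs over the partitions of $[0,1]$ and $\mathbf{0}$ is the lift of
the zero path. The dilation $\ep\bw$ has levels $\ep^k\bw^k$, so that
$\|\ep\bw\|\leq\ep\|\bw\|$ for $0<\ep\leq1$. For a continuous path $h$ of finite
$\fq$-variation, $T_h\bw$ is the translation of $\bw$ by $h$, whose mixed
iterated integrals are Young integrals. We write $\Phi_t(x;\bw)$ for the solution
of \eqref{eq:sde} driven by $\bw$. In particular
$\Phi_t(x;T_h\mathbf{0})=\Phi_t(x;h)$.

We quote the following standard facts. None of them involves ellipticity.

\begin{prop}\label{prop:rough}
\emph{(i)} For all $h\in\bch$, we have $\|h\|_{\qvar}\leq C\|h\|_{\bch}$.

\smallskip\noindent
\emph{(ii)} Almost surely $B$ has a canonical lift to a geometric $\fp$-rough
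path $\bB$, which is a measurable function of $B$. For each $\ep>0$ and
$h\in\bch$, the canonical lift of $\ep B+h$ is almost surely $T_h(\ep\bB)$.

\smallskip\noindent
\emph{(iii)} For each $M>0$ there is a constant $K$, depending only on $M$,
$\fp$, $\fq$ and the bounds on $V$ and its derivatives, such that
\[
\big|\Phi_1(x;T_h\bw)-\Phi_1(x;T_{\tilde h}\tilde\bw)\big|
\leq K\big(\rho(\bw,\tilde\bw)+\|h-\tilde h\|_{\qvar}\big)
\]
for all $x\in\R^N$, whenever $\|\bw\|$, $\|\tilde\bw\|$, $\|h\|_{\qvar}$ and
$\|\tilde h\|_{\qvar}$ are at most $M$.
\end{prop}

Item (i) is the embedding of \cite{FV06}; for $H>1/2$ it follows from the
Cauchy-Schwarz bound $|h_t-h_s|\leq\|h\|_{\bch}|t-s|^H$. For (ii), see
\cite{CQ02} and \cite[Lemma 15.58]{FV10}. Item (iii) is the local Lipschitz
continuity of the translation \cite[Section 9.4]{FV10}, followed by that of the
It\^o map \cite[Theorem 10.26]{FV10}. Those two estimates are stated relative to
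a control function, and one applies them with a control dominating the four
inputs and their normalized differences.

In view of (ii) we write $\Phi_1(x;\ep B+h)$ for $\Phi_1(x;T_h(\ep\bB))$. The
self-similarity of $B$ gives
\begin{equation}\label{eq:scaling}
X_t\overset{\mathrm{law}}{=}\Phi_1(x;\ep B),\qquad\ep=t^H.
\end{equation}

\section{Proof of main results.}\label{sec:proofs}

By \eqref{eq:elliptic}, the matrix $Q=V^*(VV^*)^{-1}$ is bounded together with
all its derivatives, and $VQ=\mathrm{Id}$. This is our only use of ellipticity
in the estimates below.

\subsection{Proof of the distance comparison}

For $x,v\in\R^N$, set
\[
h^v_t=\int_0^t3s^2\,Q(x+s^3v)\,v\,ds,\qquad t\in[0,1].
\]
This is the control of \cite{GOT23}, with time changed by $t\mapsto t^3$ so that
it belongs to $\ce$. Its dependence on $x$ is left implicit.

\begin{lem}\label{lem:control}
We have $h^v\in\ce$ and $\Phi_1(x;h^v)=x+v$. For $|v|,|\tilde v|\leq R+1$,
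uniformly in $x$,
\begin{equation}\label{eq:control}
\|h^v-h^{\tilde v}\|_{\ce}\leq C|v-\tilde v|,\qquad\|h^v\|_{\ce}\leq C|v|.
\end{equation}
\end{lem}

\begin{proof}
The path $h^v$ is smooth and is $O(t^3)$ at $t=0$, so it lies in $\ce$. The path
$z_t=x+t^3v$ satisfies $z_t'=3t^2v=V(z_t)(h^v)'_t$, whence $\Phi_t(x;h^v)=z_t$.
The bounds on the derivatives of $Q$ show that $\nabla_v\partial_t^3h^v_t$ is
bounded for $t\in[0,1]$ and $|v|\leq R+1$, uniformly in $x$. This gives the first
inequality in \eqref{eq:control}, and the second follows since $h^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Let $|x-y|\leq R$. Lemmas \ref{lem:shift} and \ref{lem:control} give
\[
d_H(x,y)\leq\|h^{y-x}\|_{\bch}\leq C|x-y|.
\]
Conversely, let $h\in\bch$ satisfy $\Phi_1(x;h)=y$. If $\|h\|_{\bch}\geq1$, then
$|x-y|\leq R\|h\|_{\bch}$. Otherwise, items (i) and (iii) of
Proposition \ref{prop:rough} give
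\[
|x-y|=|\Phi_1(x;0)-\Phi_1(x;h)|\leq C\|h\|_{\bch}.
\]
It remains to take the infimum over $h$.
\end{proof}

\subsection{Lower bounds for the density}

We denote by $D(a,r)$ the closed ball of $\R^N$ with center $a$ and radius $r$,
and by $\omega_Nr^N$ its volume.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Choose $M$, depending only on $H$ and $d$, so large that the event
\[
G=\big\{\|\bB\|\leq M,\ \|W\|_\infty\leq M\big\}
\]
has probability at least $1/2$. Let $\ep=t^H\leq1$, and consider the random map
\[
\Psi(v)=\Phi_1(x;\ep B+h^v),\qquad|v|\leq R+1.
\]
It is continuous in $v$, hence jointly measurable. By Lemma \ref{lem:shift} and
Proposition \ref{prop:rough}(i), the bounds \eqref{eq:control} also hold in
$\fq$-variation. We may thus apply Proposition \ref{prop:rough}(iii) to compare
the input $(\ep\bB,h^v)$ with $(\mathbf{0},h^v)$ and with
$(\ep\bB,h^{\tilde v})$. We obtain $L\geq1$, depending only on $H$, $V$ and $R$,
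such that on $G$
\begin{equation}\label{eq:psi}
|\Psi(v)-(x+v)|\leq L\ep,\qquad|\Psi(v)-\Psi(\tilde v)|\leq L|v-\tilde v|.
\end{equation}
Define $\tau$ by $2L\tau^H=1$, and fix $t<\tau$ and $|x-y|\leq R$. Then the ball
$D=D(y-x,2L\ep)$ is contained in $D(0,R+1)$. Let $0<\eta\leq\ep$.

\medskip
\noindent\emph{Step 1: many controls end near $y$.}
Fix a sample in $G$. By the first inequality in \eqref{eq:psi}, the continuous map
\[
v\longmapsto v+y-\Psi(v)=(y-x)+\big(x+v-\Psi(v)\big)
\]
sends $D(y-x,L\ep)$ into itself. By Brouwer's theorem it has a fixed point $v_*$
in that ball, and $\Psi(v_*)=y$. The ball $D(v_*,\eta/L)$ is contained in $D$,
and the second inequality in \eqref{eq:psi} gives $|\Psi(v)-y|\leq\eta$ on it.
Therefore
\begin{equation}\label{eq:volume}
\int_D\mathbf{1}_{\{|\Psi(v)-y|\leq\eta\}}\,dv\geq\omega_N(\eta/L)^N
\qquad\text{on }G.
\end{equation}
No measurable choice of $v_*$ is needed, as it does not appear in
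\eqref{eq:volume}.

\medskip
\noindent\emph{Step 2: averaging over the controls.}
Fix $v\in D$. By \eqref{eq:control},
\[
\|h^v/\ep\|_{\ce}\leq C|v|/\ep\leq C\big(1+|x-y|/\ep\big).
\]
Apply \eqref{eq:shift} with the shift $h^v/\ep$ and
$F(w)=\mathbf{1}_{\{|\Phi_1(x;\ep w)-y|\leq\eta\}}$, and restrict the expectation
on the right to $G$, where $\|W\|_\infty\leq M$. Together with
\eqref{eq:scaling}, this yields
\[
\PP(|X_t-y|\leq\eta)\geq\kappa\,
\E\big[\mathbf{1}_G\,\mathbf{1}_{\{|\Psi(v)-y|\leq\eta\}}\big],
\qquad\kappa=\exp\Big(-C-\frac{C|x-y|^2}{\ep^2}\Big).
\]
Neither the left side nor $\kappa$ depends on $v$. Integrating over $v\in D$, and
using Fubini's theorem, \eqref{eq:volume} and $\PP(G)\geq1/2$, we get
\[
\omega_N(2L\ep)^N\,\PP(|X_t-y|\leq\eta)\geq\frac{\kappa}{2}\,\omega_N(\eta/L)^N.
\]
Since $p(t,x,\cdot)$ is continuous, it follows that
\[
p(t,x,y)=\lim_{\eta\to0}\frac{\PP(|X_t-y|\leq\eta)}{\omega_N\eta^N}
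\geq\frac{\kappa}{2\omega_N(2L^2)^N\ep^N}.
\]
As $\ep=t^H$, this is \eqref{eq:gaussian}.
\end{proof}

We close with the case of an equation with drift.

\begin{rem}
Theorem \ref{thm:density} remains true if a drift $V_0(X_s)\,ds$, with $V_0$
bounded together with all its derivatives, is added to \eqref{eq:sde}. The
constants then depend on $V_0$ as well, and the density is still smooth
\cite{CHLT15}. Indeed, the rescaled equation in \eqref{eq:scaling} now has vector
fields $(V_0,V)$ and driver $s\mapsto(ts,\ep B_s)$. Keep the same $h^v$, and let
$\Psi(v)$ be the endpoint obtained when the lift of $(0,\ep B)$ is translated by
$s\mapsto(ts,h^v_s)$. The new component has $\fq$-variation $t\leq\ep$. Hence
Proposition \ref{prop:rough}(iii), applied in dimension $d+1$, gives
\eqref{eq:psi} with a larger $L$, and Steps 1 and 2 are unchanged.
\end{rem}

\end{document}
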